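\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Sing}{Sing}

\title{On the minimal degree of a surface in $\PP^3$ birational to an abelian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the classical problem of finding the lowest degree of a surface in $\PP^3$ birational to a given abelian surface. We prove that this degree is exactly $7$ for every principally polarized abelian surface of Picard number one. We also show that its minimum over all simple abelian surfaces is $6$.
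\end{abstract}

\maketitle

\section{Introduction}
This paper is about birational models of complex abelian surfaces in $\PP^3$.

\begin{defn}
A \emph{hypersurface model} of an abelian surface $A$ is an irreducible and reduced surface $X\subset\PP^3$ birational to $A$. No restriction is placed on the singularities of $X$. We write $d(A)$ for the smallest degree of a hypersurface model of $A$.
\end{defn}

Such models exist by generic projection, and they are always singular. Their study goes back to the work of Picard \cite{P} and Humbert \cite{H} on surfaces parametrized by abelian functions, and it raises the following question.

\begin{prob}\label{prob}
What is $d(A)$ when $A$ is the Jacobian of a curve of genus $2$ with general moduli? How small can $d(A)$ be when $A$ is simple, that is, contains no elliptic curve?
\end{prob}

Products of elliptic curves have a classical model of degree $6$, which we recall in Section~\ref{models}. For simple abelian surfaces the lowest degree that we know of in the literature is $8$. It occurs for Humbert's models of Jacobians \cite{H}, and for the general abelian surface with a polarization of type $(1,4)$ by the work of Birkenhake, Lange and van Straten \cite{BLS}. In the opposite direction the following is known.

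\begin{thm}[Nakamura--Umezu \cite{NU}]\label{NU}
No normal quintic surface in $\PP^3$ is birational to an abelian surface.
\end{thm}

A related invariant is the degree of irrationality, the least degree of a dominant rational map $A\dashrightarrow\PP^2$. It is smaller than $d(A)$. However, it is at most $4$ for very general polarized abelian surfaces by Chen \cite{Ch} (see also Martin \cite{Ma}), so it does not decide Problem~\ref{prob}.

We answer both questions of Problem~\ref{prob}. The answer to the first is $7$, and the answer to the second is $6$.

\section{The problem of Picard and Humbert}\label{results}
A principally polarized abelian surface $(A,\Theta)$ is either a product of two elliptic curves or the Jacobian of a smooth curve of genus $2$. A very general one has Picard number one, and then it is a Jacobian with $\NS(A)=\ZZ\Theta$. Our main result is the following.

\begin{thm}\label{main}
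Every principally polarized abelian surface $A$ satisfies $d(A)\leq 7$. If $A$ has Picard number one, then $d(A)=7$.
\end{thm}

The hypothesis on the Picard number cannot be weakened to simplicity.

\begin{thm}\label{second}
Every abelian surface $A$ satisfies $d(A)\geq 6$. Equality holds for the Jacobians of the curves
\[
y^2=x^5-5sx^3+5s^2x+t,\qquad t^2\neq 4s^5 .
\]
These Jacobians are simple for $s=0$ and for very general $(s,t)$.
\end{thm}

The upper bounds are given by explicit equations in Section~\ref{models}. Most of the work lies in showing that no model of degree $d\le 6$ exists when $\NS(A)=\ZZ\Theta$. We distinguish the following cases:
\begin{itemize}
\item $d\leq 5$, which is excluded for all abelian surfaces in Section~\ref{five};
\item $d=6$ and $X$ is normal, which is excluded in Section~\ref{normal};
\item $d=6$ and $X$ is not normal, which is excluded in Section~\ref{nonnormal}.
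\end{itemize}

Let us describe the argument for sextics. The map $A\dashrightarrow X$ may have base points of high multiplicity, and it may contract curves to non-rational singular points. We do not classify these singularities. Instead we consider the translates of $\Theta$ through a base point of maximal multiplicity. Adjunction relates the multiplicities to the degree of the conductor curve of $X$, and this forces a general such translate to be embedded in $\PP^3$ as a smooth quintic curve. Consequently every curve of $A$ which is contracted is itself a translate of $\Theta$. A parity argument then excludes normal sextics. For non-normal sextics only one configuration of base points remains, and we exclude it by comparing two valuations on the function field.

We use standard facts on abelian surfaces and Jacobians, for which we refer to \cite{BL}. Theorem~\ref{NU} is needed for Theorem~\ref{second} but not for Theorem~\ref{main}.

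\section{Preliminaries}

\subsection{The base points and the conductor}\label{base}
Let $X\subset\PP^3$ be a hypersurface model of degree $d$ of an abelian surface $A$. The birational map $A\dashrightarrow X$ is given by a $4$-dimensional subspace $V\subset H^0(A,L)$ without fixed components. We resolve it by blowing up base points successively, and obtain birational morphisms
\[
\pi\colon S\to A,\qquad \varphi\colon S\to X .
\]
Let $p_1,\dots,p_n$ be the base points, including the infinitely near ones, and let $m_i\geq1$ be their multiplicities. Denote by $e_i$ the total transform and by $E_i$ the strict transform on $S$ of the exceptional curve over $p_i$. Then
\[
H:=\varphi^*\oo_X(1)=\pi^*L-\sum m_ie_i,\qquad K_S=\sum e_i .
\]
We omit $\pi^*$ from the notation for numerical classes.

A general member of the pulled-back linear system is the normalization of a general plane section of $X$. Write its genus as $\frac12(d-1)(d-2)-\delta$. Thus $\delta\geq 0$ is the degree of the curve defined by the conductor of the normalization of $X$. From $H^2=d$ and the adjunction formula we obtain
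\begin{equation}\label{num}
\sum m_i^2=L^2-d,\qquad \sum m_i=d(d-4)-2\delta .
\end{equation}
In particular $L$ is effective with $L^2>0$, so it is ample, and
\begin{equation}\label{rr}
L^2=2h^0(A,L)\geq 8 .
\end{equation}

If $\delta=0$, then $X$ has isolated singularities and hence is normal. If $\delta=1$, then a general plane section has a single singular point, of multiplicity two. In this case the one-dimensional part of $\Sing X$ is a line $\ell$, along which $X$ has multiplicity two. The planes through $\ell$ then cut out a pencil of residual curves of degree $d-2$. The general residual curve is reduced, and it has no rational component because $A$ is not uniruled.

\begin{lem}\label{pencil}
Consider a linear pencil on $A$ whose general member is irreducible of geometric genus $\gamma$. Then $\gamma\geq2$. Suppose moreover that $\NS(A)=\ZZ\Theta$ with $\Theta^2=2$, and that $\gamma\leq3$. Then $\gamma=3$, the pencil has class $2\Theta$, and it has exactly two base points (possibly infinitely near), both of multiplicity $2$.
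\end{lem}
\begin{proof}
Let $L'$ be the class of the pencil and let $\mu_j$ be its base multiplicities. After resolving the base points we find
\[
\sum\mu_j^2=(L')^2,\qquad \sum\mu_j=2\gamma-2 .
\]
If $\gamma\leq 1$, there are no base points and the general member is an elliptic curve $F$. This is impossible, since $h^0(\oo_A(F))=1$.

In the second situation $L'\equiv k'\Theta$ with $(k')^2=h^0(L')\geq2$. Hence $\sum\mu_j^2=2(k')^2\geq 8$, while $\sum\mu_j\leq4$. The only solution is $k'=2$ and $(\mu_j)=(2,2)$.
\end{proof}

\subsection{The symmetric square}\label{sym}
Let $A$ be the Jacobian of a curve $C$ of genus $2$, and let $\iota$ be the hyperelliptic involution of $C$. Let $p$ be any point of $A$. Taking $p$ as the origin, the Abel map $u+v\mapsto[u+v-K_C]$ identifies the blow-up of $A$ at $p$ with the symmetric square $C^{(2)}$. The exceptional curve is $E=\{u+\iota u\}$. The strict transforms of the translates of $\Theta$ through $p$ are the curves
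\[
Y_u=u+C\cong C,\qquad u\in C .
\]
Their class $\Theta-E$ is ample, because its pull-back to $C\times C$ is the sum of the two fibre classes.

Let $\Delta=\{2u\}\cong C$ be the diagonal. Pulling back to $C\times C$ gives $\Delta\cdot Y_u=2$ and $\Delta^2=-4$. By adjunction $\Delta\cdot E=6$, and therefore
\begin{equation}\label{diag}
\Delta\equiv 4\Theta-6E .
\end{equation}

\subsection{Theta curves through a base point}\label{theta}
In this subsection we assume that $\NS(A)=\ZZ\Theta$ with $\Theta^2=2$, and that $d\in\{5,6\}$. Write $L\equiv k\Theta$. Since $L^2=2k^2\neq d$, there are base points. Put $m=\max m_i$.

A base point of multiplicity $m$ lying on $A$ itself will be called \emph{maximal}. Such a point exists, because multiplicities do not increase under blowing up. Fix a maximal base point $p$ and factor $\pi$ through the blow-up $C^{(2)}$ of $A$ at $p$. For general $u$ the curve $Y_u$ avoids the remaining centres of blow-up, and we regard it as a curve on $S$. Then
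\[
H\cdot Y_u=2k-m,\qquad K_S\cdot Y_u=1 .
\]

\begin{lem}\label{quintic}
We have $m\leq 2k-5$. If equality holds, then $\varphi$ embeds the general curve $Y_u$ in $\PP^3$.
\end{lem}
\begin{proof}
Put $h=2k-m$. The curves $Y_u$ sweep out $S$, so the general one is mapped birationally onto a curve of degree $h$. This curve has geometric genus $2$, hence $h\geq4$.

We claim that $\varphi(Y_u)$ does not lie in a plane. Suppose that it lies in a plane $\Pi_u$ and that $h<d$. The rest of $\Pi_u\cap X$ has degree $1$ or $2$. Since $X$ is not uniruled, it contains only finitely many lines and conics. So the planes $\Pi_u$ all contain one fixed line or conic, and thus belong to a pencil. On the other hand $2h>d$, so the map $u\mapsto\Pi_u$ is injective on a dense open subset of $C$. It follows that $C$ is rational, a contradiction. This proves the claim whenever $h<d$.

It remains to consider $h=d$. In this case $\varphi(Y_u)$ is a whole plane section. Since $H\cdot e_i>0$, the exceptional locus of $\pi$ over $p$ contains a curve $R$ that is not contracted by $\varphi$. The pull-back of $\Pi_u$ is $Y_u+G_u$, where $G_u$ is effective and contracted by $\varphi$. There are only countably many such divisors $G_u$, so uncountably many of the curves $Y_u$ are linearly equivalent. This is impossible, because their images in $A$ are distinct and $h^0(\Theta)=1$. The claim follows.

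Thus the restriction $V\to H^0(Y_u,H)$ is injective. The target has dimension $h-1$, so $h\geq5$. If $h=5$, the restriction is an isomorphism, and a line bundle of degree $5$ on a curve of genus $2$ is very ample.
\end{proof}

\begin{lem}\label{contracted}
Suppose that $m=2k-5$.
\begin{enumerate}
\item Let $q\in X$ and let $F$ be the reduced union of the curves contained in $\varphi^{-1}(q)$. Then $F\cdot Y_u\leq1$.
\item Let $\Gamma\subset S$ be an irreducible curve contracted by $\varphi$ but not by $\pi$. Then $\Gamma\cdot Y_u=1$, and $\pi(\Gamma)$ is a translate of $\Theta$ passing through every maximal base point.
\end{enumerate}
\end{lem}
\begin{proof}
For general $u$ the scheme $F\cap Y_u$ lies in a fibre of the embedding $\varphi|_{Y_u}$. This proves (1).

For (2), let $\pi(\Gamma)\equiv k'\Theta$ have multiplicity $\mu$ at $p$. The number $\Gamma\cdot Y_u=2k'-\mu$ is positive, since $Y_u$ is ample on $C^{(2)}$. By (1) it equals $1$. In particular the image of $\Gamma$ in $C^{(2)}$ is different from $\Delta$, and \eqref{diag} gives
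\[
0\leq 8k'-6\mu=6-4k' .
\]
Hence $k'=\mu=1$. This holds for every choice of the maximal base point $p$.
\end{proof}

\section{Proof of the lower bounds in the case $d\leq5$}\label{five}

\begin{prop}\label{lower}
No abelian surface has a hypersurface model of degree $d\leq5$.
\end{prop}
\begin{proof}
By \eqref{num} we have $d\geq4$. If $d=4$, there are no base points and $L^2=4$, contrary to \eqref{rr}.

Let $d=5$, so that $\sum m_i=5-2\delta$ and $\delta\leq2$. If $\delta=2$, then $L^2=6$, again contrary to \eqref{rr}. If $\delta=1$, the planes through the double line cut out a pencil of cubics. The general one has no rational component, so it is irreducible of genus $1$. This contradicts Lemma~\ref{pencil}. If $\delta=0$, then $X$ is normal and Theorem~\ref{NU} applies.
\end{proof}

\begin{rem}
For a principally polarized surface of Picard number one, Theorem~\ref{NU} can be avoided. If $d=5$, then \eqref{num} and Lemma~\ref{quintic} give $2k^2-5\leq 5(2k-5)$, which has no real solution.
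\end{rem}

\section{Proof of Theorem \ref{main} in the case $d=6$}\label{six}
Throughout this section $A$ is the Jacobian of $C$ and $\NS(A)=\ZZ\Theta$. We suppose that $X$ is a model of degree $6$ and derive a contradiction. Equations \eqref{num} become
\[
\sum m_i^2=2k^2-6,\qquad \sum m_i=12-2\delta .
\]

\subsection{The multiplicities of the base points}

\begin{lem}\label{list}
We have $m=2k-5$. Moreover, either $X$ is normal, or $\delta=1$, $k=4$ and the multiplicities are $(3,3,2,2)$.
\end{lem}
\begin{proof}
For every integer $M\geq m$ we have
\begin{equation}\label{defect}
\sum m_i(M-m_i)=M(12-2\delta)-2k^2+6 .
\end{equation}
Each term on the left is either zero or at least $M-1$.

Suppose that $\delta\geq1$, and take $M=2k-5$, which is allowed by Lemma~\ref{quintic}. If $\delta\geq2$, the right side of \eqref{defect} is at most $-2(k-4)^2-2<0$. So $\delta=1$. Then $\sum m_i=10$, the right side equals $6-2(k-5)^2$, and $k\in\{4,5,6\}$.
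\begin{itemize}
\item If $k=6$, then $M=7$ and the sum is $4$, which is impossible.
\item If $k=5$, then $M=5$ and the sum is $6$. So one $m_i$ is $2$ or $3$ and the others are $5$. This contradicts $\sum m_i=10$.
\item If $k=4$, then $M=3$ and the sum is $4$. So exactly two of the $m_i$ lie in $\{1,2\}$ and the others are $3$. From $\sum m_i=10$ we get $(3,3,2,2)$.
\end{itemize}

Now let $\delta=0$, and suppose that $m\leq 2k-6$. With $M=2k-6$ the right side of \eqref{defect} is $6-2(k-6)^2$, so $k\in\{5,6,7\}$.
\begin{itemize}
\item If $k=7$, then $M=8$ and the sum is $4$, which is impossible.
\item If $k=6$, then $M=6$ and the sum is $6$. But the nonzero terms lie in $\{5,8,9\}$.
\item If $k=5$, then $M=4$ and the sum is $4$. So one $m_i$ is $2$ and the others are $4$. This contradicts $\sum m_i=12$.
\end{itemize}
Hence $m=2k-5$ in this case as well.
\end{proof}

In particular Lemma~\ref{contracted} applies in both cases.

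\subsection{Suppose first that $X$ is normal}\label{normal}
Let $p=p_1$ be a maximal base point. Since $\omega_X=\oo_X(2)$, we can write
\[
K_S\sim 2H-Z,\qquad Z=\sum_\Gamma a_\Gamma\Gamma ,
\]
where the $a_\Gamma$ are integers which vanish unless $\Gamma$ is contracted by $\varphi$. Then $\pi_*Z\equiv2k\Theta$ and $Z\cdot Y_u=2\cdot5-1=9$.

By Lemma~\ref{contracted}(2), each component of $Z$ that is not $\pi$-exceptional maps to a translate of $\Theta$ and meets $Y_u$ once. So the coefficients of these components add up to $2k$, and they contribute $2k$ to $Z\cdot Y_u$. The only $\pi$-exceptional curve that meets a general $Y_u$ is $E_1$, and $E_1\cdot Y_u=1$. Therefore
\begin{equation}\label{odd}
a_{E_1}=9-2k\neq0 .
\end{equation}
In particular $\varphi$ contracts $E_1$ to a point $q\in X$.

Since $E_1\cdot Y_u=1$, Lemma~\ref{contracted} shows that every curve in $\varphi^{-1}(q)$ is $\pi$-exceptional. For every effective divisor $D$ supported on such curves we have $H^1(\oo_D)=0$, because $R^1\pi_*\oo_S=0$. By the theorem on formal functions $(X,q)$ is a rational singularity. As $X$ is Gorenstein, $q$ is a Du Val point or a smooth point.

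A $\pi$-exceptional $(-1)$-curve is one of the divisors $e_i$, and $H\cdot e_i=m_i>0$. So $\varphi^{-1}(q)$ contains no $(-1)$-curve. Hence $\varphi$ is the minimal resolution over a neighbourhood of $q$, and it is crepant there. This contradicts \eqref{odd}.

\subsection{Suppose next that $X$ is not normal}\label{nonnormal}
By Lemma~\ref{list} the surface $X$ has a double line $\ell$, and
\[
H\equiv4\Theta-3e_1-3e_2-2e_3-2e_4 .
\]
We number the points so that $p_1$ lies on $A$, and we identify the blow-up of $A$ at $p_1$ with $C^{(2)}$.

The planes through $\ell$ cut out a pencil of quartics. The general one has no rational component, so it is irreducible. By Lemma~\ref{pencil} it is a smooth plane quartic, and the corresponding pencil on $A$ has class $2\Theta$ and two base points of multiplicity $2$. Let $m'$ and $m''$ be the multiplicities of $V$ at these two points. Computing the degree of the quartic on a common resolution gives $4=16-2m'-2m''$. Hence the two points are $p_1$ and $p_2$. The pencil therefore defines a morphism
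\[
b\colon S\to\PP^1\qquad\text{with general fibre}\qquad P\equiv2\Theta-2e_1-2e_2 .
\]

\begin{claim}\label{c1}
There are distinct Weierstrass points $w,w'\in C$ such that $p_2=w+w'\in C^{(2)}$. On $C^{(2)}$ the pencil is spanned by $2Y_w$ and $2Y_{w'}$.
\end{claim}
\begin{proof}
Since $P\cdot Y_u=2$, the restriction of $b$ to a general $Y_u\cong C$ is a hyperelliptic map. So the pull-back of $b$ to $C\times C$ descends to a symmetric rational function on $\PP^1\times\PP^1$, of degree one in each variable. It is therefore a quotient of two symmetric bilinear forms. In other words, the pencil is the pull-back under
\[
\psi\colon C^{(2)}\to(\PP^1)^{(2)}=\PP^2
\]
of the pencil of lines through a point $o$.

The only base point of the pencil on $C^{(2)}$ is $p_2$, so $\psi^{-1}(o)=\{p_2\}$. This forces $p_2=w+w'$ with $w$ and $w'$ Weierstrass points. Suppose that $w=w'$. Let $\zeta$ be a local parameter at $w$ with $\iota^*\zeta=-\zeta$. In the local coordinates $\sigma=\zeta_1+\zeta_2$ and $\tau=\zeta_1\zeta_2$ on $C^{(2)}$ we have $\psi=(\sigma^2-2\tau,\tau^2)$. So the general member of the pencil is smooth at $p_2$, whereas it has multiplicity $2$ there. Hence $w\neq w'$. Finally, $2Y_w$ and $2Y_{w'}$ are the pull-backs of two lines through $o$.
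\end{proof}

In particular $p_2\notin E$, so $p_2$ is also a maximal base point. The curves $Y_w$ and $Y_{w'}$ correspond to the only two translates of $\Theta$ through both $p_1$ and $p_2$. They become disjoint when $p_2$ is blown up. Let $Y$ and $Y'$ be their strict transforms on $S$.

\begin{claim}\label{c2}
The curves $Y$ and $Y'$ are contracted by $\varphi$. After renumbering, $p_3$ lies on the strict transform of $Y_w$ and $p_4$ lies on that of $Y_{w'}$.
\end{claim}
\begin{proof}
We have $H\cdot Y=2-2j$, where $j$ is the number of points among $p_3,p_4$ that lie on the strict transform of $Y_w$. By symmetry it is enough to exclude $H\cdot Y=2$.

In that case the curve $Y$, of genus $2$, is a double cover of a line. By Zariski's main theorem $X$ is singular along this line, so the line is $\ell$. The surface $X$ has at most two branches along $\ell$, hence no other curve of $S$ maps onto $\ell$.

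Let $B\equiv H-P$ be the fixed part of the pull-back of the planes through $\ell$. It is supported on $\varphi^{-1}(\ell)$. Since $B\cdot P=4$ and $Y\cdot P=0$, some curve $\Gamma$ contracted by $\varphi$ satisfies $\Gamma\cdot P>0$. If $\Gamma$ is $\pi$-exceptional, then it is $E_1$ or $E_2$. But $H\cdot E_1$ and $H\cdot E_2$ are odd. If $\Gamma$ is not $\pi$-exceptional, then it is $Y$ or $Y'$ by Lemma~\ref{contracted}(2), and so $\Gamma\cdot P=0$. Both cases are impossible.
\end{proof}

\begin{claim}\label{c3}
The point $p_3$ is infinitely near to $p_1$ or to $p_2$.
\end{claim}
\begin{proof}
Put $q=\varphi(Y)$. A general $Y_u$ meets $Y$ and is embedded by $\varphi$. Choose a plane through $q$ that is transversal to $\varphi(Y_u)$ at $q$. Its pull-back contains $Y$ with multiplicity exactly one. Since $H|_Y$ is trivial, it follows that $\oo_Y(-Y)$ has a nonzero section.

Under the identification of $Y$ with $C$, the centres $p_1,p_2,p_3$ correspond to $w$, $w'$ and some point $v$. The normal bundle of a translate of $\Theta$ in $A$ is $K_C$. Thus $\oo_Y(-Y)=\oo_C(w+w'+v-K_C)$, and
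\[
w+w'+v\sim K_C+v'
\]
for some $v'\in C$. The point $v'$ is a base point of $|K_C+v'|$. So two of the three points $w,w',v$ form a canonical divisor. Since $w\neq w'$, we conclude that $v=w$ or $v=w'$. This means that $p_3$ is the point where the strict transform of $Y_w$ meets the exceptional curve over $p_1$ or over $p_2$.
\end{proof}

The points $p_1$ and $p_2$ play symmetric roles, so we may assume that $p_3$ is infinitely near to $p_1$. Then $p_3$ is the point $2w=Y_w\cap E$ of $C^{(2)}$. The fibre of $b$ containing $Y$ is $2Y+2E_3$, and
\begin{equation}\label{int}
Y^2=-1,\qquad Y\cdot E_1=0,\qquad Y\cdot E_2=Y\cdot E_3=1 .
\end{equation}

Write $C$ as $y^2=f(x)$, where $f$ is a monic quintic, $x(w)=\infty$ and $x(w')=0$. By Claim~\ref{c1} we may take $b=x_1x_2$. Consider the following rational functions on $C^{(2)}$:
\[
\xi=\frac{x_1y_2-x_2y_1}{x_1-x_2},\qquad
\eta=\frac{x_1^2y_2-x_2^2y_1}{x_1-x_2}.
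\]
Denote by $\nu_Y$ and $\nu_3$ the orders of vanishing along $Y$ and $E_3$.

\begin{lem}\label{val}
The functions $1,\xi,\eta$ are linearly independent over $\CC(b)$. Every nonzero function $\Phi$ in their span satisfies $\nu_3(\Phi)\leq\nu_Y(\Phi)$.
\end{lem}
\begin{proof}
Choose a local parameter $\zeta$ at $w$ with $x=\zeta^{-2}$ and $y=\zeta^{-5}\varepsilon(\zeta)$, where $\varepsilon$ is even and $\varepsilon(0)=1$. Put $\sigma=\zeta_1+\zeta_2$, $\tau=\zeta_1\zeta_2$ and $\varepsilon_i=\varepsilon(\zeta_i)$. Then $\nu_Y$ is the order along $\tau=0$, and $\nu_3$ is the multiplicity at $\sigma=\tau=0$. We compute
\[
b=\frac1{\tau^2},\qquad
\xi=-\frac{1}{\sigma\tau^3}\cdot\frac{\zeta_1^3\varepsilon_2-\zeta_2^3\varepsilon_1}{\zeta_1-\zeta_2},\qquad
\eta=-\frac{1}{\sigma\tau^3}\cdot\frac{\zeta_1\varepsilon_2-\zeta_2\varepsilon_1}{\zeta_1-\zeta_2}.
\]
The last factor of $\xi$ is holomorphic and congruent to $-\tau$ modulo $(\sigma,\tau)^2$. The last factor of $\eta$ is a unit. Hence
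\[
\nu_3(\xi)=-3,\qquad \nu_3(\eta)=-4,\qquad \nu_Y(\xi)\geq-3,\qquad \nu_Y(\eta)\geq-3 .
\]
The two valuations have the same restriction $\nu$ to $\CC(b)$, and $\nu$ takes even values.

Let $\Phi=r_0+r_1\xi+r_2\eta$ with $r_i\in\CC(b)$. The involution induced by $\iota$ preserves $\nu_3$, fixes $b$, and changes the signs of $\xi$ and $\eta$. So $\nu_3(\Phi)$ is the minimum of $\nu_3(r_0)$ and $\nu_3(r_1\xi+r_2\eta)$. The orders of $r_1\xi$ and $r_2\eta$ have different parities. Therefore
\[
\nu_3(\Phi)=\min\{\nu(r_0),\ \nu(r_1)-3,\ \nu(r_2)-4\},
\]
which proves the independence. On the other hand $\nu_Y(\Phi)\geq\min\{\nu(r_0),\nu(r_1)-3,\nu(r_2)-3\}$.
\end{proof}

We can now finish the proof. The holomorphic $1$-forms on $S$ are spanned by
\[
\omega_1=\frac{dx_1}{y_1}+\frac{dx_2}{y_2},\qquad
\omega_2=\frac{x_1dx_1}{y_1}+\frac{x_2dx_2}{y_2}.
\]
Put $\Omega=\omega_1\wedge\omega_2$. A direct computation gives
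\[
\omega_1\wedge db=-\xi\,\Omega,\qquad \omega_2\wedge db=-\eta\,\Omega .
\]
The divisor of $\Omega$ on $S$ is $E_1+E_2$ plus components of fibres of $b$. So on the generic fibre $P_{\mathrm{gen}}$ of $b$ the regular $1$-form $\Omega/db$ has divisor $E_1+E_2$. Up to sign, $\xi$ and $\eta$ are the quotients of $\omega_1$ and $\omega_2$ by this form. Since $P_{\mathrm{gen}}$ has genus $3$, Lemma~\ref{val} shows that $1,\xi,\eta$ is a basis of $H^0(P_{\mathrm{gen}},\oo(E_1+E_2))$ over $\CC(b)$.

Let $D$ be the pull-back of a general plane. It is disjoint from $Y$. A general fibre of $b$ is embedded by $\varphi$ as a plane quartic, so $D$ restricts to a canonical divisor on $P_{\mathrm{gen}}$. Hence there is a rational function $\Phi$ on $S$ with
\[
\divi\Phi=D-E_1-E_2+(\text{components of fibres of }b),
\]
and $\Phi$ lies in the span of $1,\xi,\eta$ over $\CC(b)$. Intersecting with $Y$ and using \eqref{int}, we get
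\[
0=\divi\Phi\cdot Y=-1-\nu_Y(\Phi)+\nu_3(\Phi).
\]
This contradicts Lemma~\ref{val}.

Thus $A$ has no model of degree $6$. Together with Section~\ref{five} this gives $d(A)\geq7$.

\section{The models of degree $7$ and $6$}\label{models}
It remains to prove the upper bounds. We first recall the classical model of a product. For elliptic curves $y_i^2=g_i(x_i)$, with $g_i$ cubic, put $z=y_1+y_2$. Then $2zy_1=z^2+g_1-g_2$, so $x_1,x_2,z$ generate the function field of the product. They satisfy the sextic equation $(z^2-g_1-g_2)^2=4g_1g_2$.

For Jacobians we start from the Jacobi--Mumford equations \cite[Chapter IIIa]{Mu}. Every curve of genus $2$ can be written as
\[
C\colon\quad y^2=f(x)=x^5+f_3x^3+f_2x^2+f_1x+f_0 .
\]
A general divisor $(x_1,y_1)+(x_2,y_2)$ is determined by $a=x_1+x_2$, $b=x_1x_2$ and the line $y=cx+r$ through its two points. So $a,b,c,r$ generate the function field of the Jacobian $A$. The congruence $f(x)\equiv(cx+r)^2$ modulo $x^2-ax+b$ reads
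\begin{equation}\label{mumford}
ac^2+2cr=M,\qquad r^2-bc^2=N,
\end{equation}
where
\begin{align*}
M&=a^4-3a^2b+b^2+f_3(a^2-b)+f_2a+f_1,\\
N&=f_0-b(a^3-2ab+f_3a+f_2).
\end{align*}
The first equation expresses $r$ rationally in $a,b,c$. Eliminating $r$ gives
\begin{equation}\label{octic}
(M-ac^2)^2=4c^2(N+bc^2),
\end{equation}
an equation of degree $8$ in $a,b,c$.

\subsection{Degree 7}
Put $\kappa=(3+\sqrt5)/2$ and $\kappa'=(3-\sqrt5)/2$, so that
\[
a^4-3a^2b+b^2=(b-\kappa a^2)(b-\kappa'a^2).
\]
Replace the coordinate $b$ by $\beta=b-\kappa a^2$. Then
\[
M=\beta(\beta+\sqrt5\,a^2)+f_3\bigl((1-\kappa)a^2-\beta\bigr)+f_2a+f_1
\]
has degree $3$ in $a,\beta$, while $b$ has degree $2$ and $N$ has degree $5$. So \eqref{octic} becomes an equation of degree $7$ in $a,\beta,c$. These three functions generate the function field of $A$, hence $d(A)\leq7$. This completes the proof of Theorem~\ref{main}.

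\subsection{Degree 6}
The septic above is singular along the plane cubic $c=M=0$. When this cubic splits off a line, the degree can be lowered once more. Let $f=x^5-5sx^3+5s^2x+t$. This is the family with real multiplication by $\sqrt5$ studied by Tautz, Top and Verberkmoes \cite{TTV}. Put $\lambda=(5+\sqrt5)/2$ and $\lambda'=(5-\sqrt5)/2$. Since $\lambda+\lambda'=\lambda\lambda'=\kappa\lambda'+\kappa'\lambda=5$, we have
\[
M=(b-\kappa a^2+\lambda s)(b-\kappa'a^2+\lambda's).
\]
Define $z=(b-\kappa a^2+\lambda s)/c$. Then the first equation of \eqref{mumford} gives
\[
b=\kappa a^2+cz-\lambda s,\qquad 2r=cz^2+\sqrt5\,(a^2-s)z-ac .
\]
So $a,c,z$ generate the function field of $A$. The second equation of \eqref{mumford} becomes
\begin{equation}\label{sextic}
\bigl(cz^2+\sqrt5\,(a^2-s)z-ac\bigr)^2=4bc^2-4ab(a^2-2b-5s)+4t .
\end{equation}
As $b$ is quadratic in $a,c,z$, this equation has degree $6$. By Proposition~\ref{lower} we get $d(A)=6$.

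For $s=0$ the Jacobian has complex multiplication by the field of fifth roots of unity. This field has no proper CM subfield, so the Jacobian is simple. The non-simple abelian surfaces form a countable union of closed subsets of the moduli space. Hence the very general member of the family is simple too. This completes the proof of Theorem~\ref{second}.

\begin{rem}
For $s=0$ equation \eqref{sextic} is weighted homogeneous, with $z,a,c,t$ of weights $1,2,3,10$. We took the idea of using coordinates with these weights from Chazy's differential equation of class IX, which Cosgrove \cite{Co} integrated by abelian functions of genus $2$.
\end{rem}

Theorems \ref{main} and \ref{second} show that $d(A)\in\{6,7\}$ for every principally polarized abelian surface. We have not determined the whole locus on which $d(A)=6$. By Theorem~\ref{main} it is contained in the union of the Humbert surfaces.

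\end{document}
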